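\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\wt}{\operatorname{wt}}

\title{A short proof that pinecones count the Gale-Robinson polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009, Bousquet-M\'elou, Propp and West showed that every three-term
Gale-Robinson sequence counts the perfect matchings of certain subgraphs of
the square grid, called pinecones. They also showed that recording two
statistics on these matchings gives the bivariate Gale-Robinson polynomials,
whose coefficients are therefore nonnegative. We give a short, self-contained
proof of both results, for the same graphs and the same statistics. We label
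the black cells of the grid by integers, in such a way that the pinecone and
all its edge weights can be read from the labels. The recurrence then follows
from a single condensation step, applied to the pinecone itself.
\end{abstract}

\maketitle

\section{Introduction}

A recurrence that calls for a division at each step has no evident reason to
produce integers. Yet the Somos-4 recurrence
$$
s(n)s(n-4)=s(n-1)s(n-3)+s(n-2)^2,
$$
started from four 1's, continues with $2,3,7,23,59,314,\ldots$\,. It belongs to
a family proposed by Gale and Robinson~\cite{Gale}. Take positive integers with
$i+j=k+\ell=m$ and two indeterminates $w$ and $z$. Put $p(n)=1$ for
$0\le n<m$, and define $p(n)\equiv p(n;w,z)$ for $n\ge m$ by
\begin{equation}\label{GR}
p(n)p(n-m)=w\,p(n-i)p(n-j)+z\,p(n-k)p(n-\ell).
\end{equation}
The numbers $a(n)=p(n;1,1)$ form a \emph{three-term Gale-Robinson sequence}.

Fomin and Zelevinsky~\cite{FZ} proved that $p(n)$ is a polynomial with integer
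coefficients. Speyer~\cite{Sp}, and Bousquet-M\'elou, Propp and
West~\cite{BPW}, explained this by means of perfect matchings, and showed in
this way that the coefficients are nonnegative. The latter authors construct an
explicit graph $P(n)$, the \emph{pinecone}, which has $a(n)$ perfect matchings.
More precisely, $p(n;u^2,v^2)$ counts these matchings with a weight $v$ per
vertical edge and a weight $u$ per \emph{special} horizontal edge
\cite[Theorems~9, 11 and~20]{BPW}.

\subsection{Contents}
This paper gives a new proof of these three theorems. In
Section~\ref{sec:pinecones} we recall the definitions, and describe the
weighted pinecone in terms of labels. In Section~\ref{sec:matchings} we prove a
condensation identity that relates a graph to five of its subgraphs. We then
show that, for $P(n)$, these subgraphs are $P(n-i)$, $P(n-j)$, $P(n-k)$,
$P(n-\ell)$ and $P(n-m)$, up to forced edges. In Section~\ref{sec:main} the
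weights of the forced edges cancel, which gives the weighted result
(Theorem~\ref{thm:main}) and hence the other two. Only definitions are taken
from~\cite{BPW}, and no outside theorem is needed.

\subsection{Strategy, and connections with previous work}
The proof in~\cite{BPW} completes a pinecone to an Aztec diamond, applies Kuo's
condensation theorem~\cite{Kuo} for diamonds, and returns to pinecones through a
theory of \emph{cores}. The bivariate statement takes a second round of
arguments: a weighted condensation formula with correction terms, its
simplification for \emph{interleaved} pinecones, and a proof that special edges
stay special in sub-pinecones.

The other approaches that we know go through a more general setting.
Speyer~\cite{Sp} solves the octahedron recurrence for general initial surfaces,
by urban renewal and also by condensation, and Di Francesco~\cite{DF} solves it
with networks. The resulting graphs must then be identified with pinecones
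(see~\cite{DFV}). Glick and Weyman~\cite{GW} use representations of quivers with
potential. Chen and Musiker~\cite{CM}, completing work announced in~\cite{JMZ},
treat cluster variables with principal coefficients, using condensation together
with the cores of~\cite{BPW}.

We too rely on condensation, and we borrow two further ideas. The first is the
form of Kuo's identity in which two edges are deleted (Lemma~\ref{lem:cond}).
It is due to Yan, Yeh and Zhang \cite[Corollary~3.5]{YYZ}, who apply it to the
Aztec diamond by removing forced edges \cite[Section~4]{YYZ}. Our argument
extends that computation to pinecones. The second is that a pinecone is a piece
of a periodic graph, whose faces are labelled by a linear form taken modulo an
integer. This is the brane tiling point of view of~\cite{EF,JMZ,CM}.

What we add is the following use of the labels. An edge is present, or special,
exactly when a residue modulo $i$ lies below a fixed threshold. The weights are
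thus periodic, and pass to sub-pinecones automatically. Moreover, the forced
edges along the irregular eastern boundary are simply those of label less
than~$i$. These two facts replace the completions, the cores, the interleaving
property and the separate treatment of the bivariate case.

\section{Pinecones for the Gale-Robinson sequences}\label{sec:pinecones}

\subsection{Preliminaries}
By the symmetries of~\eqref{GR} (which may exchange $w$ and $z$), we can assume,
as in~\cite{BPW}, that $j$ is the smallest of the four parameters. Thus
$$
j\le k\le i\qquad\text{and}\qquad j\le \ell\le i .
$$
A \emph{matching} always means a perfect matching. In a graph $G$ with weighted
edges, the weight $\wt(F)$ of a set $F$ of edges is the product of their
weights, and $M(G)$ is the sum of the weights of all matchings. The empty graph
has $M(G)=1$.

A \emph{cell} is a unit square of the lattice $\zs^2$. The cell with South-West
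corner $(x,y)$ lies in \emph{row} $y$, and is \emph{black} if $x+y$ is even.
Each edge of the lattice is a side of exactly one black cell. The following
definition gathers Section~3 and Definition~16 of~\cite{BPW}.

\begin{Definition}[{\bf Pinecones and special edges}]\label{def:pinecone}
For $n,r,c\ge0$, let
$$
U(n,r,c)=2c+r-3-2\left\lfloor\frac{mc+kr+i-n-1}{j}\right\rfloor ,
$$
and define $L(n,r,c)$ in the same way with $\ell$ in place of $k$. The vertices
and horizontal edges of the pinecone $P(n)$ are those of the segments
\begin{itemize}
\item from $(r,r+1)$ to $(U(n,r,0),r+1)$, whenever $U(n,r,0)>r$,
\item from $(r,-r)$ to $(L(n,r,0),-r)$, whenever $L(n,r,0)>r$.
\end{itemize}
Its vertical edges are the left sides of black cells that join two of its
vertices, the edges of row $r$ with abscissa $U(n,r,c)>r$, and the edges of row
$-r$ with abscissa $L(n,r,c)>r$.

A \emph{black square} of $P(n)$ is a black cell whose four sides belong to
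$P(n)$. Let $h$ be a horizontal edge of $P(n)$, and $X$ the black cell having
$h$ as a side. Consider the black squares that lie weakly to the right of $h$,
in the two rows that $h$ separates. The edge $h$ is \emph{special} if the
leftmost of them is in the row of $X$.
\end{Definition}

We give weight $v$ to vertical edges, $u$ to special edges and $1$ to all other
edges, and we write $q(n)=M(P(n))$. Exchanging $k$ and $\ell$ reflects the
weighted graph $P(n)$ in the line $y=1/2$. This is the symmetry that we invoke
below.

\subsection{Labels}
For $r\in\zs$ and $s\ge0$, let $[r,s]$ be the black cell with South-West corner
$(|r|+2s,\,r)$. Its \emph{label} is
$$
n-m-js-kr\quad\text{if } r\ge0,\qquad\qquad
n-m-js-\ell|r|\quad\text{if } r\le0 .
$$
The cell is \emph{active} if its label is nonnegative (Figure~\ref{fig:ex}). An
\emph{upper domino} is the top side of an active cell with $r\ge0$, and a
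\emph{lower domino} is the bottom side of an active cell with $r\le0$. A domino
carries the label of its cell.

The dominoes are pairwise disjoint, and their endpoints are exactly the corners
of the active cells. Indeed, if $[r,s]$ is active and $r\ge1$, then $[r-1,s]$
and $[r-1,s+1]$ are active because $k\ge j$, and their upper dominoes cover the
two bottom corners of $[r,s]$. The case $r\le-1$ is symmetric.

Next, to any black cell, with South-West corner $(x,y)$, we attach the
\emph{residue} $\rho\in\{0,\ldots,i-1\}$ defined by
$$
\rho\equiv n-m-k\,\frac{x+y}{2}-\ell\,\frac{x-y}{2}\pmod i .
$$
Since $k+\ell\equiv j \pmod i$, the residue of $[r,s]$ is its label reduced
modulo $i$. Let $\Gamma_n$ be the weighted graph on $\zs^2$ in which the sides
of a black cell of residue $\rho$ are as follows.
\begin{center}
\begin{tabular}{ll}
left side: & weight $v$;\\
right side: & weight $v$ if $\rho<j$, absent otherwise;\\
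top side: & weight $u$ if $\rho<k$, weight $1$ otherwise;\\
bottom side: & weight $u$ if $\rho<\ell$, weight $1$ otherwise.
\end{tabular}
\end{center}
The formula for $\rho$ shows that, as weighted graphs,
\begin{equation}\label{shift}
\Gamma_n=\Gamma_{n-i}=\Gamma_{n-j}+(2,0)=\Gamma_{n-m}+(2,0)
=\Gamma_{n-\ell}+(1,-1).
\end{equation}

\begin{figure}[htb]
\begin{verbatim}
                    y= 2      o===o---o===o
                              | 2     | 0 |
                    y= 1  o===o===o---o===o===o
                          | 5 |   | 3     | 1 |
                    y= 0  o===o===o===o---o===o
                              | 1 |
                    y=-1      o===o
\end{verbatim}
\caption{The pinecone $P(12)$ for $(i,j,k,\ell)=(5,2,3,4)$, with the labels of
its active cells. Special edges are drawn double.}
\label{fig:ex}
\end{figure}

\begin{propo}[{\bf Pinecones from labels}]\label{prop:labels}
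The weighted graph $P(n)$ is the subgraph of $\Gamma_n$ induced by the endpoints
of the dominoes.
\end{propo}

\begin{proof}
We begin with the graph. Using $m=i+j$ and the identity
$-\lfloor (t-1)/j\rfloor=1+\lfloor -t/j\rfloor$ for integers $t$, we find
$$
U(n,r,c)=r+2s+1,\qquad\text{where}\quad
s=\left\lfloor\frac{n-m-kr-ic}{j}\right\rfloor .
$$
So $U(n,r,c)>r$ exactly when some cell $[r,s]$ has its label in the interval
$[ic,ic+j)$, and $U(n,r,c)$ is then the abscissa of the right side of that cell.
For $c=0$, this is the last active cell of row $r$. The same holds for $L$ in
row $-r$. Hence the vertices of $P(n)$ are the endpoints of the dominoes, and
the right sides present in $P(n)$ are those of the active cells of residue less
than $j$. These cells are therefore the black squares of $P(n)$. The right side
of any other black cell is absent from $\Gamma_n$ or has an endpoint outside
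$P(n)$, so $P(n)$ is an induced subgraph.

We turn to the weights. Call any black cell of residue less than $j$ a
\emph{square}. Let $h$ be a horizontal edge of $P(n)$. By symmetry, we may
assume that it separates rows $r\ge 0$ and $r+1$. The last active cell $Y$ of
row $r$ is a square, and lies weakly to the right of $h$. If a square $[r+1,s]$
is not active, its label is less than $j-i$. Then $[r,s+1]$ has a label less
than $k-i\le0$, and so $[r+1,s]$ lies to the right of $Y$. Thus the first square
weakly to the right of $h$ in these two rows is active, and we may use all
squares when deciding whether $h$ is special.

Suppose that $h$ is the top side of a black cell $X$ of residue $\rho$. The cell
$X+(1,1)$ has residue $\rho'\equiv\rho-k$. Two steps to the right lower a
residue by $j$ modulo $i$. Hence the first square is
$2\lfloor\rho/j\rfloor$ steps to the right of $h$ in the row of $X$, and
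$1+2\lfloor\rho'/j\rfloor$ steps to the right in the other row. If $\rho<k$,
then $\rho'=\rho-k+i\ge\rho$, and $h$ is special. If $\rho\ge k$, then
$\rho'=\rho-k\le\rho-j$, and $h$ is not special. For a bottom side, use
$X+(1,-1)$ and replace $k$ by $\ell$.
\end{proof}

\section{Perfect matchings of pinecones}\label{sec:matchings}

\subsection{Condensation along two edges}
We write $G-e$ for the deletion of an edge (its endpoints remain), and $G-A$ for
the deletion of a vertex. We prove the identity of~\cite{YYZ} by Kuo's method of
superposition.

\begin{Lemma}[{\bf Condensation}]\label{lem:cond}
Let $G$ be a finite plane bipartite graph with weighted edges. Let $A,B,C,D$ be
distinct vertices, in this cyclic order on the outer face, with $A$ and $C$ in
the same vertex class. If $e_1=\{A,B\}$ and $e_2=\{C,D\}$ are edges, then
\begin{multline*}
M(G)\,M(G-e_1-e_2)=M(G-e_1)\,M(G-e_2)\\
+\wt(e_1)\wt(e_2)\,M(G-A-D)\,M(G-B-C).
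\end{multline*}
\end{Lemma}

\begin{proof}
Each of the three products counts pairs of matchings. Superimpose the two
matchings, and in the third product add $e_1$ and $e_2$. This gives a covering
$H$ of the vertices by disjoint cycles and double edges, in which each of
$e_1,e_2$ occurs at most once. We fix such an $H$, and count the ways of
splitting it into a pair for each product. A cycle that avoids $e_1$ and $e_2$
splits in two ways in all three products, so we ignore such cycles.

Suppose that no cycle contains both $e_1$ and $e_2$. In each of the first two
products, only one of the two matchings may use $e_1$, and only one may use
$e_2$. So there is exactly one splitting. In the third product there is none.
Indeed, the cycle through $e_1$ would leave an alternating path of odd length
from $A$ to $B$, and one matching would cover both $A$ and $B$.

Suppose now that a cycle contains both edges. Removing them leaves two disjoint
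paths. By planarity, these join $A$ to $D$ and $B$ to $C$, and so have odd
length. Any alternating splitting of the cycle therefore puts $e_1$ and $e_2$ in
the same matching. This gives one splitting for the first product and none for
the second. For the third there is exactly one: the end edges of each path go to
the matching that covers its endpoints.
\end{proof}

\subsection{Forced edges}
Fix $n\ge m$ and write $P=P(n)$. Let $N\ge1$ be the number of active cells in
row $0$, and put
$$
A=(0,1),\qquad B=(0,0),\qquad C=(2N-1,0),\qquad D=(2N-1,1).
$$
The edges $e_1=\{A,B\}$ and $e_2=\{C,D\}$ belong to $P$ and have weight $v$.
Since $k,\ell\ge j$, every active cell $[r,s]$ has $|r|+s\le N-1$. So $P$ lies
in the strip $0\le x\le 2N-1$, with $e_1$ and $e_2$ on its two borders, and
Lemma~\ref{lem:cond} applies to $P$.

Let $F_1^+$ be the set of upper dominoes of the cells $[r,0]$, and $F_2^+$ the
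set of upper dominoes of label less than $i$. Put $F^+=F_1^+\cup F_2^+$, and
define $F_1^-$, $F_2^-$ and $F^-$ similarly with lower dominoes. The dominoes
common to $F_1^+$ and $F_2^+$ have as labels the numbers $n-m-kr$ that lie in
$[0,i)$. Exactly one of these is less than $k$, so exactly one common domino has
weight $u$. With the symmetric statement, this gives
\begin{equation}\label{overlap}
\wt(F_1^+)\wt(F_2^+)=u\,\wt(F^+),\qquad
\wt(F_1^-)\wt(F_2^-)=u\,\wt(F^-).
\end{equation}

\begin{Lemma}[{\bf Forced dominoes}]\label{lem:forced}
Let $\mu$ be a set of disjoint edges of $P$ that covers all vertices of positive
ordinate. If $e_1\notin\mu$, then $F_1^+\subset\mu$. If $e_2\notin\mu$, then
$F_2^+\subset\mu$. The same holds for $F_1^-$ and $F_2^-$ when $\mu$ covers all
vertices of nonpositive ordinate.
\end{Lemma}

\begin{proof}
The left end of the upper domino of $[r,0]$ lies on only one other edge of $P$.
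That edge is $e_1$ if $r=0$, and otherwise leads to the upper domino of
$[r-1,0]$. The first claim follows by induction on $r$.

Now take the upper domino of a cell $[r,s]$ of label $g<i$. Its right end lies
on at most three other edges of $P$:
\begin{itemize}
\item one going right, to the domino of $[r,s+1]$, of label $g-j$;
\item one going up, to the domino of $[r+1,s]$, of label $g-k$;
\item one going down, present only if $g<j$. This edge is $e_2$ if $r=0$.
Otherwise it leads to the domino of $[r-1,s+1]$, of label $g+k-j<i$.
\end{itemize}
Apart from $e_2$, each of these edges leads to a domino of $F_2^+$ that lies
further to the right. The second claim follows by induction from right to left.
The lower half is symmetric.
\end{proof}

\subsection{The five subgraphs}

\begin{propo}\label{prop:five}
For $n\ge m$,
\begin{align*}
M(P-e_1)&=\wt(F_1^+)\wt(F_1^-)\,q(n-j), &
M(P-B-C)&=\wt(F^+)\,q(n-\ell),\\
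M(P-e_2)&=\wt(F_2^+)\wt(F_2^-)\,q(n-i), &
M(P-A-D)&=\wt(F^-)\,q(n-k),\\
M(P-e_1-e_2)&=\wt(F^+)\wt(F^-)\,q(n-m).
\end{align*}
\end{propo}

\begin{proof}
In each identity, Lemma~\ref{lem:forced} shows that the dominoes named on the
right belong to every matching counted on the left. Erase them, together with
their endpoints. What remains is an induced subgraph of $\Gamma_n$. By
Proposition~\ref{prop:labels} and~\eqref{shift}, we only have to identify its
vertices.

For $P-e_1$, we keep the dominoes of the cells $[r,s]$ with $s\ge1$. The label
of $[r,s]$ for $n$ is the label of $[r,s-1]$ for $n-j$, so we obtain
$P(n-j)+(2,0)$. For $P-e_2$, we keep the dominoes of label at least $i$, and
obtain $P(n-i)$. For $P-e_1-e_2$, we impose both conditions, and obtain
$P(n-m)+(2,0)$.

For $P-B-C$, we compare what remains with $P'=P(n-\ell)+(1,-1)$. This
translation carries the cells $[r',s']$ onto the cells $[r,s]$ with $r<0$, which
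have the same label in $P'$ as in $P$, and the cells $[r,s]$ with $r\ge0$ and
$s\ge1$, whose label in $P'$ is smaller by $k+\ell-j=i$. The longest row of $P'$
is row $-1$. So the two graphs have the same vertices at all nonzero ordinates.

At ordinate $0$, the remaining vertices are $(1,0),\ldots,(2N-2,0)$. They are
the top corners of the cells $[-1,s]$ with $0\le s\le N-2$, and those of the
active cells are the vertices of $P'$ at this ordinate. Consider an inactive
cell $[-1,s]$ in this range, with label $g<0$. Its top corners have no vertical
neighbor left. Indeed, the points below them are not in $P$, and the points
above them lay on the upper dominoes of $[0,s]$ and $[0,s+1]$, whose labels are
less than $\ell\le i$. The extra vertices thus form a dangling horizontal path,
which can only be matched by the top sides of these inactive cells. As $[0,s+1]$
is active, we have $g\ge j-\ell$. So $[-1,s]$ has residue $g+i\ge k$, and its
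top side has weight $1$. This proves the identity for $P-B-C$, and the one for
$P-A-D$ is symmetric.
\end{proof}

\section{The Gale-Robinson bivariate polynomials}\label{sec:main}

\begin{Theorem}\label{thm:main}
Let $q(n)$ count the perfect matchings of the pinecone $P(n)$, with a weight $u$
per special edge and a weight $v$ per vertical edge. Then $q(n)=1$ for
$0\le n<m$, and for $n\ge m$,
$$
q(n)q(n-m)=u^2\,q(n-i)q(n-j)+v^2\,q(n-k)q(n-\ell).
$$
\end{Theorem}

\begin{proof}
For $n<m$ no cell is active, and $P(n)$ is empty. For $n\ge m$, substitute
Proposition~\ref{prop:five} into Lemma~\ref{lem:cond}, use~\eqref{overlap}, and
divide by $\wt(F^+)\wt(F^-)$.
\end{proof}

\begin{coro}
We have $p(n;u^2,v^2)=q(n)$. In particular, $p(n;w,z)$ is a polynomial with
nonnegative integer coefficients, and $a(n)$ is a positive integer, equal to the
number of perfect matchings of $P(n)$.
\end{coro}

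\begin{proof}
The dominoes form a matching of $P(n)$, so $q(n)\neq0$. The recurrence therefore
determines $q(n)$, and $q(n)=p(n;u^2,v^2)$ by induction. This shows that the
polynomial $q(n)$ is even in $u$ and in $v$, and the other claims follow.
\end{proof}

\noindent{\bf Example.}
For the pinecone of Figure~\ref{fig:ex}, we have $\wt(F_1^\pm)=u^2$,
$\wt(F_2^\pm)=u^3$ and $\wt(F^\pm)=u^4$. The five smaller pinecones give
$$
q(5)=1,\quad q(7)=q(8)=u^2+v^2,\quad q(9)=u^4+u^2v^2+v^2,\quad
q(10)=(u^2+v^2)^2 .
$$
Hence $q(12)=u^2(u^2+v^2)^3+v^2(u^2+v^2)(u^4+u^2v^2+v^2)$, and $P(12)$ has
$14$ perfect matchings.

\section{Perspectives}

\subsection{Periodic coefficients}
In the definition of $\Gamma_n$, replace the weights $v,v,u,u$ of the left,
right, top and bottom sides by indeterminates
$\alpha_\rho,\beta_\rho,\gamma_\rho,\delta_\rho$, and keep the weights $1$. Then
\eqref{shift} still holds, and the proof of Proposition~\ref{prop:five} is
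unchanged. With $t=n-m$, the edges $e_1$ and $e_2$ have weights
$\alpha_{t\bmod i}$ and $\beta_{t\bmod j}$, and the two factors $u$
in~\eqref{overlap} become $\gamma_{t\bmod k}$ and $\delta_{t\bmod\ell}$. Thus
$$
q(n)q(n-m)=\gamma_{t\bmod k}\,\delta_{t\bmod \ell}\,q(n-i)q(n-j)
+\alpha_{t\bmod i}\,\beta_{t\bmod j}\,q(n-k)q(n-\ell).
$$
Each of the four parameters is now the period of the weights on one side of the
black cells. Such coefficients are a specialization of Speyer's edge
variables~\cite{Sp}, so the resulting positivity is not new.

\subsection{Generic initial values}
As in the theorems of~\cite{BPW}, our initial values all equal $1$. When they
are indeterminates, the terms of the sequence are Laurent polynomials with
nonnegative coefficients~\cite{Sp}, and Chen and Musiker~\cite{CM} express them
as sums over matchings of pinecones. We have not reproved these results. It
would be interesting to know whether the labels shorten their proofs as well.

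\end{document}
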